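\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ho}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\title{Hodge positivity and the $b$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $b$-conjecture of Goulden and Jackson predicts that certain polynomials, built from Jack symmetric functions and indexed by three partitions, have nonnegative coefficients. We do not settle it, but we prove two positivity theorems.

The Goulden--Jackson series is the value at $q=0$ of a family depending rationally on $q$. We prove the analogue of the conjectured positivity at the other end $q\to1$ of this family, for all triples of partitions and in all genera. There the coefficients are degrees of Chern classes of the Hodge bundle on Hurwitz spaces.

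For the original series, we prove that the top coefficient is nonnegative for all hypermaps with two faces. This establishes the $b$-conjecture for such hypermaps in Euler genus at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jack symmetric functions and hypermaps}

Let $J_\rho$ be the Jack symmetric function with parameter $\alpha=1+b$, and let $j_\rho$ be its squared norm. Goulden and Jackson \cite{GJ} considered the series
\begin{equation}\label{eq:tau}
\tau=\sum_\rho\frac{J_\rho(x)J_\rho(y)J_\rho(z)}{j_\rho},
\qquad
\alpha\log\tau=\sum_{n\ge1}\frac1n\sum_{\lambda,\mu,\nu\vdash n}
h_{\lambda\mu\nu}\,p_\lambda(x)p_\mu(y)p_\nu(z).
\end{equation}
At $b=1$, the coefficient $h_{\lambda\mu\nu}$ counts rooted hypermaps whose black vertices, white vertices and faces have degrees $\lambda$, $\mu$ and $\nu$. At $b=0$ it counts the orientable ones among them. All these hypermaps have Euler genus
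\[
E=n+2-\ell(\lambda)-\ell(\mu)-\ell(\nu).
\]

\begin{conjecture}[$b$-conjecture, \cite{GJ}]\label{conj}
The coefficient $h_{\lambda\mu\nu}$ is a polynomial in $b$ with nonnegative integer coefficients.
\end{conjecture}

Given the values at $b=0$ and $b=1$, this is equivalent to the existence of a statistic of non-orientability on hypermaps with generating polynomial $h_{\lambda\mu\nu}$.

Do\l\k ega and F\'eray \cite{DF} proved that $h_{\lambda\mu\nu}$ is a polynomial. Together with work of La Croix \cite[Lemma 5.7 and Theorem 5.18]{LC}, their theorem gives
\begin{equation}\label{eq:shape}
h_{\lambda\mu\nu}=\sum_{2g+c=E}h_{g,c}\,\alpha^gb^c,\qquad h_{g,c}\in\Q .
\end{equation}
Integrality was proved by Ben Dali \cite{BD} for the coefficients of $\tau$, and by Mozgovoy \cite{Moz} for those of its logarithm. Mozgovoy also conjectures that every $h_{g,c}$ is nonnegative.

The main positivity result in the literature is due to Chapuy and Do\l\k ega \cite{CD}. It concerns the sum of $h_{\lambda\mu\nu}$ over all $\nu$ of a given length, and so it settles the case of one face. The top coefficient in that case had been described by Do\l\k ega \cite{Do}.

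\subsection{The $b$-conjecture and our main result}

Jack functions are eigenvectors of the Laplace--Beltrami operator, which has a one-parameter deformation. Treat $\alpha$ and $b$ as independent variables, write $\partial_k=\partial/\partial p_k$, and set
\begin{equation}\label{eq:D}
D_q=\frac\alpha2\sum_{i,j}ij\,p_{i+j}\partial_i\partial_j
+\frac12\sum_{i,j}(i+j)\,p_ip_j\partial_{i+j}
+\frac b2\sum_k k\,\varphi_k\,p_k\partial_k,
\end{equation}
where
\[
\varphi_k=k\,\frac{1+q^k}{1-q^k}-\frac{1+q}{1-q}.
\]

At $q=0$ we have $\varphi_k=k-1$. For $b=\alpha-1$, the operator $D_0$ is then the Laplace--Beltrami operator. For general $q$, it was introduced by Okounkov and Pandharipande \cite{OP} in their study of the Hilbert scheme of points of the plane.

In \eqref{eq:tau}, replace the Jack functions by the eigenvectors of $D_q$, normalized so that the coefficient of $p_1^n$ is $1$. This defines a series $\tau_q$ and coefficients $h_{\lambda\mu\nu}(q)$; see Section~\ref{sec:frob}. At $q=0$ one recovers \eqref{eq:tau}.

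Our main result concerns the opposite end of the family. Let $\Hb_r(\lambda,\mu,\nu)$ be the compactified space of connected covers of the sphere with ramification profiles $\lambda,\mu,\nu$ over three points, and with $r$ further labelled simple branch points. It has dimension $r$ and carries the Hodge bundle $\Ho$.

\begin{theorem}\label{thm:main}
Let $\lambda,\mu,\nu$ be any partitions of $n$. Then
\[
h_{\lambda\mu\nu}(q)=\sum_{2g+c=E}h_{g,c}(q)\,\alpha^gb^c
\qquad\text{with } h_{g,c}(q)\in\Q(q),
\]
and the following statements hold.
\begin{enumerate}
\item As $s\to0$,
\[
h_{g,c}(e^{-s})=\frac{n\,I_{g,c}}{c!}\,s^c+O(s^{c+2}),
\qquad\text{where }
I_{g,c}=\int_{\Hb_c(\lambda,\mu,\nu)}c_c(\Ho)\ \ge\ 0 .
\]
\item Put $\alpha=-\varepsilon_1\varepsilon_2$ and $b=\varepsilon_1+\varepsilon_2$. Every Taylor coefficient in $u$ of $i^{-E}h_{\lambda\mu\nu}(e^{-iu})$ is a nonnegative combination of Schur polynomials in $\varepsilon_1,\varepsilon_2$.
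\end{enumerate}
\end{theorem}

Part (1) is an exact counterpart of the positivity in Conjecture~\ref{conj}. Put $b=\sigma/s$ and $q=e^{-s}$, and let $s\to0$. The last term of \eqref{eq:D} becomes
\[
\frac{\sigma}{12}\sum_k k(k^2-1)\,p_k\partial_k .
\]
In the language of integrable systems, the quantum Benjamin--Ono Hamiltonian is replaced by the quantum Korteweg--de Vries Hamiltonian.

\begin{corollary}\label{cor:kdv}
For all $\lambda,\mu,\nu\vdash n$, the limit
\[
h^{\mathrm{KdV}}_{\lambda\mu\nu}=\lim_{s\to0}h_{\lambda\mu\nu}(e^{-s})\big|_{b=\sigma/s}
\]
exists and is a polynomial in $\alpha$ and $\sigma$ with nonnegative rational coefficients. At $\alpha=1$ and $\sigma=0$ it counts rooted orientable hypermaps with degrees $\lambda,\mu,\nu$.
\end{corollary}

For example, when $\lambda=\mu=\nu=(3)$ we have
\[
h_{\lambda\mu\nu}(q)=\alpha+\tfrac14\,\varphi_3(3\varphi_3-2\varphi_2)\,b^2 .
\]
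This equals $\alpha+2b^2$ at $q=0$, and it becomes $\alpha+\sigma^2$ in the Korteweg--de Vries limit.

The passage from $D_q$ to Hodge integrals is not new. It is the genus zero crepant resolution theorem of Bryan and Graber \cite{BG}, which rests on \cite{OP,BP}. We reprove it in the form that we need, because the signs matter. What we add is that, in the variables of the $b$-conjecture, the semipositivity of the Hodge bundle yields the conjectured signs at $q=1$. All three partitions are prescribed, and no statistic on maps is used.

\subsection{Hypermaps with two faces}

Our second result concerns the original series.

\begin{theorem}\label{thm:two}
Specialize the alphabet $z$ to two variables $z_1,z_2$. Then the coefficient of $p_\lambda(x)p_\mu(y)z_1^{a_1}z_2^{a_2}$ in $\alpha\log\tau$ is a polynomial in $\alpha$ with nonnegative coefficients.
\end{theorem}

\begin{corollary}\label{cor:two}
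Suppose that one of $\lambda,\mu,\nu$ has at most two parts. Then the coefficient of $b^E$ in $h_{\lambda\mu\nu}$ is nonnegative. If moreover $E\le2$, then Conjecture~\ref{conj} holds for this triple.
\end{corollary}

\subsection{Related problems}

Our results fall short of Conjecture~\ref{conj}, since Theorem~\ref{thm:main} does not determine any sign at $q=0$. It suggests asking whether $h_{g,c}(q)\ge0$ on the whole interval $0\le q<1$.

The conjecture is already delicate in Euler genus $2$. Let $T$ and $K$ be the numbers of rooted hypermaps with given degrees on the torus and on the Klein bottle. The conjecture then amounts to $K\ge T$; see Section~\ref{sec:two}. This inequality is false if one also fixes the underlying graph, because the complete graph on seven vertices embeds in the torus but not in the Klein bottle \cite{Fr}. So no proof can proceed one graph at a time. This is one reason to look for global sources of positivity.

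\subsection{Organization of the paper}

Section~\ref{sec:prel} collects notation and the results that we quote. In Section~\ref{sec:frob} we express $\tau_q$ through Hodge integrals. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:two} treats hypermaps with two faces and can be read independently.

\section{Preliminaries}\label{sec:prel}

\subsection{Symmetric functions}

Let $\Lambda_n$ be the space of homogeneous symmetric functions of degree $n$. We use the scalar product
\[
\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}\,z_\lambda\,\alpha^{\ell(\lambda)},
\]
where $z_\lambda$ is the order of the centralizer of a permutation of cycle type $\lambda$. The basis dual to $(p_\lambda)$ consists of the functions $p_\lambda^\vee=p_\lambda/(z_\lambda\alpha^{\ell(\lambda)})$.

The adjoint of multiplication by $p_k$ is $p_k^\perp=\alpha k\,\partial_k$. Therefore
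\begin{equation}\label{eq:Dperp}
2\alpha D_q=\sum_{i,j}\big(p_{i+j}\,p_i^\perp p_j^\perp+p_ip_j\,p_{i+j}^\perp\big)
+b\sum_k\varphi_k\,p_kp_k^\perp ,
\end{equation}
and $D_q$ is self-adjoint.

We need two identities for Jack functions \cite{St}:
\begin{gather}
\sum_\rho\frac{J_\rho(x)J_\rho(y)}{j_\rho}
=\Pi(x,y):=\exp\sum_{k\ge1}\frac{p_k(x)p_k(y)}{\alpha k},\label{eq:cauchy}\\
\frac{p_1^n}{n!}=\sum_{\rho\vdash n}\frac{\alpha^nJ_\rho}{j_\rho}.\label{eq:p1}
\end{gather}

\subsection{Hurwitz spaces}

We compactify spaces of covers by admissible covers, in the normalized form of \cite{ACV}. Branch points are labelled, their preimages are not, and each cover is weighted by the inverse of its number of automorphisms. A superscript $\bullet$ indicates that the covering curve may be disconnected.

By the Riemann--Hurwitz formula, the curves in $\Hb_r(\lambda,\mu,\nu)$ have genus
\[
G=(E+r)/2 .
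\]
The space is empty unless $G$ is a nonnegative integer. The Hodge bundle $\Ho$, whose fibre is the space of sections of the dualizing sheaf, is pulled back from the moduli space of stable curves. We denote its Chern roots by $e_1,\dots,e_G$.

We use the following known facts.

\smallskip
(H1) \emph{Degeneration} (see \cite{ACV,BG}). Consider a space of possibly disconnected covers with $k$ branch points, and a boundary divisor of $\Mb_{0,k}$. The pullback of this divisor is a sum over the profiles $\eta$ above the node. The term indexed by $\eta$ is $z_\eta$ times the image under gluing of the product of the two spaces of covers of the components. On this product, $\Ho$ is an extension of a trivial bundle by $\Ho_1\oplus\Ho_2$. The rank of the trivial bundle is the first Betti number of the graph describing the gluing.

\smallskip
(H2) \emph{Mumford's relation} \cite{Mu}. We have $c(\Ho)c(\Ho^\vee)=1$. In particular, $c_G(\Ho)^2=0$ for $G\ge1$.

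\smallskip
(H3) \emph{Covers with two total ramification points} \cite{BP,BG}. For $k\ge2$ and $G\ge1$,
\[
\int_{\Hb_{2G-1}((k),(k),(2,1^{k-2}))}c_G(\Ho)\,c_{G-1}(\Ho)
=(k^{2G}-1)\,\frac{|B_{2G}|}{2G},
\]
where $B_{2G}$ is a Bernoulli number.

\smallskip
(H4) \emph{Semipositivity.} The Hodge bundle of a family of stable curves over a projective base is nef \cite{Ko}. Let $\mathcal F$ be a nef bundle on an irreducible projective variety of dimension $r$, and let $\kappa\vdash r$. Then the Schur polynomial $s_\kappa$ in the Chern roots of $\mathcal F$ has nonnegative degree \cite{FL}, \cite[Chapter 8]{La}.

\smallskip
Each component of a Hurwitz space has a finite cover by a projective variety. So (H4) applies to $\Ho$ on $\Hb_r(\lambda,\mu,\nu)$.

\section{The deformed series and Hodge integrals}\label{sec:frob}

\subsection{A characterization of the series}

\begin{lemma}\label{lem:simple}
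The eigenvalues of $D_q$ on $\Lambda_n$, taken in an algebraic closure of $\Q(\alpha,b,q)$, are pairwise distinct.
\end{lemma}

\begin{proof}
It is enough to show that the discriminant of the characteristic polynomial is nonzero at $\alpha=0$. There $D_q$ is triangular in the basis $(p_\lambda)$, ordered by length, with diagonal entries $\frac b2\sum_i\lambda_i\varphi_{\lambda_i}$.

We have $\varphi_1=0$. For $k\ge2$, the function $\varphi_k$ has a pole at each primitive $k$-th root of unity, while the $\varphi_l$ with $l<k$ have none there. So $\varphi_2,\varphi_3,\dots$ are linearly independent over $\Q$. Hence the diagonal entry determines the parts of $\lambda$ larger than $1$, and therefore determines $\lambda$.
\end{proof}

A symmetric tensor $\mathcal T=\sum\mathcal T_{\lambda\mu\nu}\,p_\lambda\otimes p_\mu\otimes p_\nu$ defines a commutative product on $\Lambda_n$ by
\[
p_\lambda^\vee*p_\mu^\vee=\sum_\nu\mathcal T_{\lambda\mu\nu}\,p_\nu .
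\]

\begin{lemma}\label{lem:unique}
Let $n\ge2$, and let $\mathcal T$ have coefficients in a field containing $\Q(\alpha,b,q)$. Assume that:
\begin{enumerate}
\item[(a)] the product $*$ is associative;
\item[(b)] $p^\vee_{1^n}$ is a unit for $*$;
\item[(c)] multiplication by $p^\vee_{21^{n-2}}$ is the operator $D_q$.
\end{enumerate}
Then the eigenvectors $v$ of $D_q$ can be normalized so that the coefficient of $p_1^n$ is $1$. With this normalization,
\begin{equation}\label{eq:diag}
\mathcal T=\sum_v\frac{v\otimes v\otimes v}{\langle v,v\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple} and self-adjointness, the eigenvectors form an orthogonal basis, and $\langle v,v\rangle\ne0$ for each of them.

By (a) and (c), the product $v*v'$ lies both in the eigenspace of $v$ and in that of $v'$. So it vanishes when $v\neq v'$.

Write the unit as $\sum_v\gamma_vv$. Then $v=\gamma_v\,v*v$, so that $\gamma_v\ne0$. The coefficient of $p_1^n$ in $v$ is
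\[
\langle v,p_{1^n}^\vee\rangle=\gamma_v\langle v,v\rangle\neq0 .
\]
Once this coefficient is normalized to $1$, we get $v*v=\langle v,v\rangle\,v$. This is equivalent to \eqref{eq:diag}.
\end{proof}

We construct such a tensor $\mathcal T$ below. The right-hand side of \eqref{eq:diag} is then well defined, and by definition it is the degree $n$ part of $\tau_q$. It is invariant under the Galois group, so its coefficients lie in $\Q(\alpha,b,q)$.

We now explain why $\tau_0=\tau$; this is not used in any proof. Put $\alpha=-t_1t_2$ and $b=t_1+t_2$. After rescaling the power sums and changing the sign of $q$, \cite[Theorem 1]{OP} says that the equivariant quantum product of the Hilbert scheme satisfies (a)--(c). Thus $\tau_q$ is its three-point function, and is regular at $q=0$. There the quantum product becomes the cup product. For $t_2=-1$, the three-point function of the cup product is $\tau$; see \cite[Theorem 2.6]{Moz}.

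\subsection{The Hodge tensor}

From now on $q=e^{-s}$, and we work with Laurent series in $s$. Define
\begin{equation}\label{eq:H}
H_{\lambda\mu\nu}=\sum_{r\ge0}\frac{s^r}{r!}
\int_{\Hb_r(\lambda,\mu,\nu)}\ \prod_{i=1}^{G}\big(\alpha+b\,e_i-e_i^2\big).
\end{equation}
Only the part of cohomological degree $r$ contributes to the $r$-th term. Since $G=(E+r)/2$, this part equals
\begin{equation}\label{eq:part}
\sum_{\substack{c+2m=r\\ c\le E}}(-1)^m\,\alpha^{(E-c)/2}\,b^c\;
m_{(2^m,1^c)}(e_1,\dots,e_G),
\end{equation}
where $m_{(2^m,1^c)}$ is a monomial symmetric polynomial. In particular, $H_{\lambda\mu\nu}=0$ when $E<0$.

\begin{proposition}\label{prop:hodge}
For all $\lambda,\mu,\nu\vdash n$, we have $h_{\lambda\mu\nu}(e^{-s})=n\,H_{\lambda\mu\nu}$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the degree $n$ part of
\[
\Theta=\exp\Big(\frac1\alpha\sum_{\lambda,\mu,\nu}H_{\lambda\mu\nu}\,
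p_\lambda(x)p_\mu(y)p_\nu(z)\Big).
\]
We show that $\Theta=\tau_q$. In degree $1$ this is immediate. For $n\ge2$ we check the three hypotheses of Lemma~\ref{lem:unique}.

\smallskip
\emph{Associativity.} On a space of covers with $N$ connected components, put
\[
\Omega=\alpha^{-N}\prod_i(\alpha+b\,e_i-e_i^2),
\]
where the product runs over all Chern roots of $\Ho$.

Fix the three special branch points at $0,1,\infty$. A disconnected cover is a collection of connected covers, among which the $r$ simple branch points are distributed. So each component of $\Hb^\bullet_r(\lambda,\mu,\nu)$ is birational to a component of a product of connected Hurwitz spaces, up to permutations of identical factors.

The class $\Omega$ is pulled back from a product of moduli spaces of stable curves. Its integral is therefore unchanged under these birational maps, and the exponential formula gives
\[
\mathcal T_{\lambda\mu\nu}=\sum_{r\ge0}\frac{s^r}{r!}
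\int_{\Hb^\bullet_r(\lambda,\mu,\nu)}\Omega .
\]

Next, glue two covers with $N_1$ and $N_2$ components along $\ell(\eta)$ points, and suppose that the result has $N$ components. The gluing graph has first Betti number $\ell(\eta)-N_1-N_2+N$. Each trivial Chern root contributes a factor $\alpha$ to $\Omega$. So by (H1), the class $\Omega$ restricts to $\alpha^{\ell(\eta)}\,\Omega_1\Omega_2$.

Now take covers with four special profiles $\lambda,\mu,\nu,\kappa$ and $r$ simple branch points. Forgetting the simple branch points gives a map to $\Mb_{0,4}$. Integrate $\Omega$ against the pullback of the class of a point, and sum over $r$ with weight $s^r/r!$.

If the point is the boundary point that separates $\lambda,\mu$ from $\nu,\kappa$, then (H1) evaluates this sum as
\[
\sum_\eta\mathcal T_{\lambda\mu\eta}\;z_\eta\,\alpha^{\ell(\eta)}\;\mathcal T_{\eta\nu\kappa}
=\langle p_\lambda^\vee*p_\mu^\vee,\;p_\nu^\vee*p_\kappa^\vee\rangle .
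\]
The three boundary points of $\Mb_{0,4}$ are rationally equivalent. So this expression is symmetric in $\lambda,\mu,\nu,\kappa$, which proves (a).

\smallskip
\emph{The unit.} When $E=0$, the expression \eqref{eq:part} is $(-1)^Gc_G(\Ho)^2$. By (H2), only the term $r=0$ of \eqref{eq:H} survives. Thus $H_{\lambda\mu\nu}$ is the weighted number of planar covers.

If $\nu=(1^k)$, then $E=2-\ell(\lambda)-\ell(\mu)$. The only nonzero coefficient is therefore $H_{(k),(k),(1^k)}=1/k$. Setting $p_1(z)=1$ and $p_j(z)=0$ for $j\ge2$ turns $\Theta$ into $\Pi(x,y)$. This is (b).

\smallskip
\emph{The operator.} If $\nu=(2,1^{k-2})$, then $E=3-\ell(\lambda)-\ell(\mu)$. There are two cases.

When $E=0$, one of $\lambda,\mu$ is $(k)$ and the other has two parts $i,j$. The weighted number of covers is $1$ if $i\ne j$, and $1/2$ if $i=j$.

When $E=1$, we have $\lambda=\mu=(k)$ and $r=2G-1$. The expression \eqref{eq:part} is then $(-1)^{G-1}b\,c_G(\Ho)c_{G-1}(\Ho)$. Since $(-1)^{G-1}|B_{2G}|=B_{2G}$, fact (H3) gives
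\begin{align*}
H_{(k),(k),\nu}
&=b\sum_{G\ge1}(k^{2G}-1)\frac{B_{2G}\,s^{2G-1}}{(2G)!}\\
&=\frac b2\Big(k\coth\frac{ks}2-\coth\frac s2\Big)=\frac b2\,\varphi_k .
\end{align*}

Hence the coefficient of $p_2(z)$ in $\Theta$, evaluated at $p_1(z)=1$ and $p_j(z)=0$ for $j\ge3$, equals
\begin{multline*}
\frac{\Pi(x,y)}{2\alpha}\Big(\sum_{i,j}\big(p_{i+j}(y)p_i(x)p_j(x)+p_i(y)p_j(y)p_{i+j}(x)\big)\\
+b\sum_k\varphi_k\,p_k(y)p_k(x)\Big).
\end{multline*}
The operator $p_k^\perp$, acting in $y$, multiplies $\Pi(x,y)$ by $p_k(x)$. By \eqref{eq:Dperp}, the displayed expression is therefore $D_q\Pi(x,y)$, with $D_q$ acting in $y$. This is (c).
\end{proof}

\section{Positivity at $q=1$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hodge} and \eqref{eq:part}, the coefficient $h_{\lambda\mu\nu}(q)$ is a linear combination of the monomials $\alpha^gb^c$ with $2g+c=E$. Its coefficients are
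\begin{equation}\label{eq:hgc}
h_{g,c}(e^{-s})=n\sum_{m\ge0}\frac{(-1)^m\,s^{c+2m}}{(c+2m)!}
\int_{\Hb_{c+2m}(\lambda,\mu,\nu)}m_{(2^m,1^c)}(e_1,\dots,e_G).
\end{equation}
We also know that $h_{\lambda\mu\nu}(q)$ lies in $\Q(\alpha,b,q)$. Interpolating at finitely many generic rational values of $(\alpha,b)$ shows that $h_{g,c}(q)\in\Q(q)$.

The term $m=0$ of \eqref{eq:hgc} is $n\,I_{g,c}\,s^c/c!$, because $m_{(1^c)}(e)=c_c(\Ho)$. This class is also the Schur polynomial $s_{(1^c)}(e)$, and the space $\Hb_c(\lambda,\mu,\nu)$ has dimension $c$. So $I_{g,c}\ge0$ by (H4). This proves (1).

For (2), note that
\[
\alpha+be-e^2=-(\varepsilon_1-e)(\varepsilon_2-e).
\]
The dual Cauchy identity reads
\[
\prod_{i=1}^G(\varepsilon_1+e_i)(\varepsilon_2+e_i)
=\sum_\kappa s_\kappa(e)\,s_{\kappa^*}(\varepsilon_1,\varepsilon_2).
\]
Here $\kappa$ has at most $G$ parts, each at most $2$, and $\kappa^*=(G-\kappa'_2,\,G-\kappa'_1)$, where $\kappa'$ is the conjugate partition.

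Consequently, the part of degree $r$ of the integrand in \eqref{eq:H} is
\[
(-1)^{G+r}\sum_{\kappa\vdash r}s_\kappa(e)\,s_{\kappa^*}(\varepsilon_1,\varepsilon_2).
\]
Put $s=iu$. Since $2G=E+r$, we have $i^r(-1)^{G+r}=i^E$. Therefore
\[
i^{-E}h_{\lambda\mu\nu}(e^{-iu})
=n\sum_{r\ge0}\frac{u^r}{r!}\sum_{\kappa\vdash r}
\Big(\int_{\Hb_r(\lambda,\mu,\nu)}s_\kappa(e)\Big)\,s_{\kappa^*}(\varepsilon_1,\varepsilon_2).
\]
Every integral here is nonnegative by (H4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kdv}]
By part (1) of the theorem,
\[
h^{\mathrm{KdV}}_{\lambda\mu\nu}=n\sum_{2g+c=E}\frac{I_{g,c}}{c!}\,\alpha^g\sigma^c .
\]
For $c=0$, the number $I_{g,0}$ is the weighted number of covers with three branch points. Multiplying it by $n$ gives the number of rooted orientable hypermaps.
\end{proof}

\section{Hypermaps with two faces}\label{sec:two}

In this section $b=\alpha-1$ and $\theta=1/\alpha$.

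Real, complex and quaternionic matrices provide integral formulas for Jack polynomials at three values of $\alpha$ only. In two variables, however, there is such a formula at $\alpha=2/d$ for every integer $d\ge1$. Infinitely many values are enough to determine a rational function of $\alpha$.

\subsection{An integral representation}

Fix $d\ge1$ and put $\alpha=2/d$. Let $V=\R\oplus\R\oplus\R^d$ be the Euclidean Jordan algebra of rank two. For $W=(A,C,w)$ and $S=(S_1,S_2,v)$ in $V$, put
\[
\tr W=A+C,\qquad \det W=AC-|w|^2,\qquad (S,W)=S_1A+S_2C+2\,v\cdot w .
\]
The two eigenvalues of $W$ have sum $\tr W$ and product $\det W$. For a partition $\rho$ with at most two parts, let $J_\rho(W)$ be the Jack polynomial evaluated at these eigenvalues.

The $J_\rho$ are the spherical polynomials of $V$, and they satisfy the product formula \cite[Chapter XI]{FK}
\begin{equation}\label{eq:product}
\int J_\rho(g_S\,kW)\,dk=\frac{J_\rho(S)\,J_\rho(W)}{J_\rho(1,1)} .
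\end{equation}
The integral is over the automorphism group of $V$. The element $S$ has positive eigenvalues, and $g_S$ is the quadratic representation of $S^{1/2}$. We use two properties of $g_S$. First, $\tr(g_SW)=(S,W)$. Second, for $z=(z_1,z_2,0)$,
\[
g_z(A,C,w)=(z_1A,\ z_2C,\ \sqrt{z_1z_2}\,w).
\]

Let $x_1,\dots,x_N$ be positive numbers. Take independent random variables $a_i$ and $\xi_i$, for $1\le i\le N$, as follows:
\begin{itemize}
\item $a_i$ has the Gamma law with shape $\theta$ and scale $\alpha$;
\item $\xi_i\in\R^d$ has independent centered Gaussian coordinates of variance $\alpha/2$.
\end{itemize}
Define a random element of $V$ by
\[
W=(A,C,w)=\sum_ix_i\,\big(a_i,\ |\xi_i|^2,\ \sqrt{a_i}\,\xi_i\big).
\]

\begin{lemma}\label{lem:integral}
As formal series in $y$, we have
\[
\tau(x,y,(z_1,z_2))=\EE\exp\Big(\theta\sum_{m\ge1}\frac{p_m(y)}m\,P_m\Big),
\]
where
\[
P_m=\tr\begin{pmatrix}z_1A&z_1z_2|w|^2\\ 1&z_2C\end{pmatrix}^{\!m}.
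\]
\end{lemma}

\begin{proof}
Integrating first over $\xi_i$ and then over $a_i$ gives, for small $S$,
\begin{align*}
\EE\,e^{(S,W)}
&=\prod_i\Big((1-\alpha x_iS_1)(1-\alpha x_iS_2)-\alpha^2x_i^2|v|^2\Big)^{-\theta}\\
&=\prod_i\det(1-\alpha x_iS)^{-\theta}.
\end{align*}
In particular, the law of $W$ is invariant under the automorphisms of $V$.

By \eqref{eq:cauchy}, the part of degree $n$ in $S$ of the last product is
\[
\sum_{\rho\vdash n}\frac{\alpha^nJ_\rho(x)J_\rho(S)}{j_\rho}.
\]
On the other hand, apply \eqref{eq:p1} to $g_SW$, and then use invariance and \eqref{eq:product}. This gives
\[
\frac{\EE\,(S,W)^n}{n!}
=\sum_{\rho\vdash n}\frac{\alpha^nJ_\rho(S)\;\EE J_\rho(W)}{j_\rho\,J_\rho(1,1)} .
\]
Both sums run over partitions with at most two parts. Comparing them yields
\[
\EE J_\rho(W)=J_\rho(x)J_\rho(1,1).
\]
A second use of invariance and \eqref{eq:product} gives $\EE J_\rho(g_zW)=J_\rho(x)J_\rho(z_1,z_2)$.

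Multiply this identity by $J_\rho(y)/j_\rho$, sum over $\rho$, and apply \eqref{eq:cauchy}. It remains to observe that $g_zW$ has the same trace and determinant as the matrix in the statement. So $P_m$ is the $m$-th power sum of its eigenvalues.
\end{proof}

\subsection{Cumulants}

Call a formal series \emph{positive} if its coefficients are Laurent polynomials in $\alpha$ with nonnegative coefficients.

\begin{lemma}\label{lem:cum}
Let $Y_1,Y_2,\dots$ be random variables whose joint cumulants are positive polynomials in some parameters. Let $\Phi$ be a positive formal series in further variables, without constant term, whose coefficients are polynomials in the $Y_j$ and the parameters. Then $\log\EE\,e^\Phi$ is positive.
\end{lemma}

\begin{proof}
The series $\log\EE\,e^\Phi$ is the sum over $m\ge1$ of the $m$-th cumulant of $\Phi$, divided by $m!$. By multilinearity, it is a positive combination of joint cumulants of monomials in the $Y_j$. The formula of Leonov and Shiryaev \cite{LS} writes each of these as a sum of products of joint cumulants of the $Y_j$.
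\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The exponent in Lemma~\ref{lem:integral} is positive in $A$, $C$, $|w|^2$, $z_1$, $z_2$ and the $p_m(y)$. We integrate in two stages. For $k\ge1$, put $A_k=\sum_ix_i^ka_i$, so that $A=A_1$.

\smallskip
\emph{First stage: integration over the $\xi_i$.} Fix the $a_i$. Then $C$ and $|w|^2$ are quadratic forms $\sum_{i,j}Q_{ij}\,\xi_i\cdot\xi_j$. Their matrices are, respectively,
\[
X=\operatorname{diag}(x_1,\dots,x_N)
\qquad\text{and}\qquad
U=\omega\,\omega^T,\quad \omega_i=x_i\sqrt{a_i}.
\]
Their cumulant generating function is
\[
-\theta\log\det\big(1-\alpha(t_1X+t_2U)\big)
=\sum_{m\ge1}\frac{\alpha^{m-1}}m\tr(t_1X+t_2U)^m .
\]

The trace of a word in $X$ and $U$ is a power sum $p_m(x)$ if $U$ does not occur. Otherwise it is a product of factors $\omega^TX^k\omega=A_{k+2}$. By Lemma~\ref{lem:cum}, the conditional expectation is therefore $e^\Psi$, where $\Psi$ is positive in the $A_k$, the $p_m(x)$, the $p_m(y)$, $z_1$ and $z_2$.

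\smallskip
\emph{Second stage: integration over the $a_i$.} The joint cumulant of $A_{k_1},\dots,A_{k_m}$ is
\[
(m-1)!\,\alpha^{m-1}\,p_{k_1+\dots+k_m}(x).
\]
Applying Lemma~\ref{lem:cum} again shows that $\log\EE\,e^\Psi$ is positive.

\smallskip
The positive series produced by these two stages depends neither on $d$ nor on $N$. It agrees with $\log\tau(x,y,(z_1,z_2))$ at $\alpha=2/d$, for every $d$ and every $N$. The coefficients of $\log\tau$ are rational in $\alpha$, so the two series are equal. Finally, \eqref{eq:shape} shows that the coefficients of $\alpha\log\tau$ contain no negative power of $\alpha$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
By symmetry, we may assume that $\nu=(a_1,a_2)$, where $a_2=0$ is allowed. The coefficient considered in Theorem~\ref{thm:two} equals
\[
\frac1n\sum_{\nu'\vdash n}h_{\lambda\mu\nu'}\cdot
\big[z_1^{a_1}z_2^{a_2}\big]\,p_{\nu'}(z_1,z_2).
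\]

Only $\nu$ and its proper refinements contribute to this sum. A proper refinement has more parts than $\nu$, so by \eqref{eq:shape} its contribution has degree less than $E$ in $\alpha$.

The coefficient of $\alpha^E$ in the sum is thus a positive multiple of the coefficient of $b^E$ in $h_{\lambda\mu\nu}$. It is nonnegative by Theorem~\ref{thm:two}.

It remains to treat $E\le2$. We use \eqref{eq:shape} and the known values at $b=0$ and $b=1$.
\begin{itemize}
\item If $E<0$, then $h_{\lambda\mu\nu}=0$.
\item If $E=0$, then $h_{\lambda\mu\nu}$ is the number of rooted planar hypermaps.
\item If $E=1$, then $h_{\lambda\mu\nu}$ is $b$ times the number of rooted hypermaps on the projective plane.
\item If $E=2$, let $T$ and $K$ be the numbers of rooted hypermaps on the torus and on the Klein bottle. The values at $b=0$ and $b=1$ are $T$ and $T+K$, so
\[
h_{\lambda\mu\nu}=T+T\,b+(K-T)\,b^2 .
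\]
We have just shown that $K-T\ge0$.
\end{itemize}
In each case, all coefficients are nonnegative integers.
\end{proof}

\end{document}
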